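\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

\title{Order barriers for Taylor approximations of stochastic partial
differential equations with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor expansions of solutions of stochastic partial differential equations
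(SPDEs) reach arbitrarily high order by using iterated integrals of ever higher
degree. The known order barriers concern only linear functionals of the noise and
do not say whether these integrals are needed. We show that they are. Consider a
point value of the stochastic heat equation with additive space--time white noise
and any smooth, non-affine reaction term with bounded derivatives. A method may use
$N$ linear functionals of the noise and then $N$ polynomial functionals of degree at
most $k$, with arbitrary kernels, read to any fixed polynomial precision. For every
$k$ the optimal order in the first Malliavin--Sobolev norm is $(k+4)/6$, and it is
attained by a Taylor expansion in the unresolved part of the noise. The optimal mean
square order is the same for all methods if $k\le2$, and for smooth methods for every
$k$. In general it is larger by at most $1/2$. In particular, quadratic functionals
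such as L\'evy areas give order exactly one, and no bounded degree gives arbitrarily
high order.

\medskip\noindent
\emph{AMS subject classifications.} 60H15, 60H35, 60H07, 65C30.

\noindent
\emph{Key words.} Taylor expansions, stochastic partial differential equations,
strong convergence, lower error bounds, iterated integrals.
\end{abstract}

\section{Introduction}

The order of a Taylor scheme for an ordinary differential equation can be raised
indefinitely, and each new term asks only for further derivatives of the vector
field. For a stochastic ordinary differential equation, new terms also ask for more
information about the noise, in the form of iterated integrals of higher
multiplicity \cite{KP}. These integrals are hard to simulate, so it matters whether
they can be avoided. For the first of them the answer is classical. Clark and Cameron
\cite{CC} showed that Brownian increments do not in general allow a strong order
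above $1/2$, and Dickinson \cite{Di} extended this to arbitrary linear functionals.

The same question arises for SPDEs. Jentzen and Kloeden \cite{JK10} derived Taylor
expansions of arbitrarily high order for parabolic equations with additive noise.
The schemes that they built from them use only Gaussian functionals, because the
higher iterated integrals are difficult to compute (see Remark~1 and Section~6.4
there). In this article we study what each further degree of the iterated integrals
can achieve for the equation
\begin{equation}\label{eq:spde}
\partial_tu=\partial_x^2u+f(u)+\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
on the circle, where $\dot W$ is space--time white noise. Orders are always measured
against the total number $N$ of functionals of the noise that are used.

Much is known about linear functionals. Finite differences have order $1/6$
\cite{Gy}. Davie and Gaines \cite{DG} showed that this is optimal for increments on a
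grid and, in the case of multiplicative noise, for all linear functionals; see
\cite{MR} for related lower bounds. For additive noise, the use of stochastic
convolutions proposed in \cite{JK09} led to order $1/4$ in \cite{Je} and to order
$1/3$ in \cite{DGK}. The latter article also points out that the Fr\'echet
differentiability on $L^2$ assumed in \cite{JK09}, and likewise in \cite{JK10},
excludes every non-affine $f$. The best published order that we know is $3/5$,
obtained at the grid points by Anzeletti, Gerencs\'er and Kremp \cite{AGK}. We know
of no lower bound for \eqref{eq:spde} that applies once nonlinear functionals are
admitted. The obstacle is that white noise stays Gaussian when it is conditioned on
linear functionals, whereas conditioning on polynomials puts it on an algebraic
variety of large codimension, which may be close to singular.

Our main result, Theorem~\ref{thm:main}, identifies
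\begin{equation}\label{eq:rho}
\rho_k=\frac{k+4}{6}
\end{equation}
as the order that belongs to polynomial functionals of degree $k$, for a point value
of the solution. The polynomials need not be local, need not be iterated integrals,
and may be chosen with knowledge of the equation and of the linear functionals. They
are read with an error $N^{-a}$, where $a$ is arbitrary, and any measurable function
may be applied to the results. The order $\rho_k$ is attained, and it cannot be
exceeded in the first Malliavin--Sobolev norm. It cannot be exceeded in mean square
either if $k\le2$, or if the output of the method is a smooth functional of the
noise. In the remaining case, that of non-smooth methods with $k\ge3$, we prove only
that the mean square order is at most $\rho_k+\frac12$.

The main idea is to replace the conditional law by a vector field on Wiener space
that is tangent to the level sets of the measured polynomials. If the field points
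along the gradient of the first omitted Taylor term, then it changes the solution
without changing the data. Such a field exists because gradients of polynomials of
degree $k$ cannot span the gradient of that term. For quadratic functionals we also
control its divergence, after revealing almost linearly many further linear
functionals. Several ingredients are borrowed. Repeated differencing to remove
polynomials of low degree is the method of Babai, Nisan and Szegedy \cite{BNS}; see
also \cite{VW}. Revealing influential directions appears in the regularization of
Gaussian polynomials \cite{Ka,DKMRT} and in the clean-up step of \cite{GSTW}, and a
log-determinant controls the cost of a related decomposition in \cite{El}. The point
here is that the number of polynomials may be almost as large as the dimension. This
is what makes the exponent sharp.

Section~\ref{sec:ass} states the assumptions, and Section~\ref{sec:taylor} derives
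the Taylor expansions. Section~\ref{sec:main} defines the class of methods and states
the main result, which Section~\ref{sec:ex} illustrates. All proofs are collected in
Section~\ref{sec:proofs}.

\section{Assumptions}\label{sec:ass}

Let $T>0$, $\T=\R/\mathbb Z$, $\cD=[0,T]\times\T$ and $H=L^2(\cD)$. The white noise
is an isonormal Gaussian process $W(g)$, $g\in H$. For $z=(t,x)$ and $z'=(s,y)$, let
$p(z,z')$ be the periodic heat kernel $p_{t-s}(x-y)$ if $s<t$, and zero otherwise.
We put $\bp(z)=p(z,\cdot)$ and recall that $\sup_z|\bp(z)|_H<\infty$.

\begin{assumption}[Reaction term $f$]\label{A1}
The function $f\colon\R\to\R$ is smooth, and $f^{(i)}$ is bounded for every $i\ge1$.
\end{assumption}

\begin{assumption}[Nonlinearity]\label{A2}
The function $f$ is not affine.
\end{assumption}

\begin{assumption}[Initial value $u_0$]\label{A3}
The function $u_0\colon\T\to\R$ is deterministic and continuous.
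\end{assumption}

A polynomial with bounded derivative is affine. Hence $f^{(k+1)}$ does not vanish
identically for any $k\ge1$. Equation \eqref{eq:spde} has a unique continuous mild
solution,
\begin{equation}\label{eq:mild}
u(z)=(e^{t\partial_x^2}u_0)(x)+\int_\cD p(z,z')f(u(z'))\,dz'+W(\bp(z)).
\end{equation}
We fix $z_*=(T,x_*)$ and approximate $F=u(z_*)$.

Let $D$ be the Malliavin derivative and $\mathcal L$ the number operator, both taken
with respect to all Gaussian variables present; see \cite{Nu}. We write
$\|Z\|_m=\|(1+\mathcal L)^{m/2}Z\|_{L^2}$, with the value $\infty$ allowed. Thus
$\|Z\|_0^2=\E Z^2$ and $\|Z\|_1^2=\E Z^2+\E|DZ|^2$. Tensor products of Hilbert spaces
carry the Hilbert--Schmidt norm $|\cdot|$, and $\|\cdot\|$ without an index is the
operator norm. Positive constants $c$ and $C$ may change from line to line. They may
depend on the equation, on $k$ and on fixed exponents, but not on $N$ or on the
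method.

\section{Taylor expansions}\label{sec:taylor}

We expand the solution in the part of the noise that a mesh does not resolve. Only
derivatives in directions of $H$ occur, so differentiability of $u\mapsto f(u)$ on
$L^2(\T)$ is not needed.

\subsection{Integral operators}

Let $K$ be the integral operator with kernel $p$. With $b=f'(u)$ acting by
multiplication, put $K_b=\sum_{j\ge0}(Kb)^jK$. Its kernel $p_b$ is the fundamental
solution of $\partial_t-\partial_x^2-b$, and the Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
c\,p\le p_b\le C\,p .
\end{equation}
By the implicit function theorem, $u$ is a smooth function of the stochastic
convolution in $C(\cD)$, with bounded derivatives. Differentiating \eqref{eq:mild}
gives $Du(z)=p_b(z,\cdot)$ and
\begin{equation}\label{eq:trees}
Du=\bp+K_b[b\,\bp],\qquad
D^mu=\sum_\pi K_b\Big[f^{(|\pi|)}(u)\bigotimes_{B\in\pi}D^{|B|}u\Big],\quad m\ge2 .
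\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,m\}$ into at least two blocks, and
the factor belonging to $B$ occupies the tensor positions in $B$. Iterating
\eqref{eq:trees} writes $D^mu$ as a sum over rooted trees with $m$ leaves.

\subsection{Derivation of the expansions}

Let $V\subset H$ be finite-dimensional, let $\cF_V=\sigma(W(g)\colon g\in V)$, and
let $P$ be the orthogonal projection onto $V^\perp$. Denote by $\cP_k(V)$ the closed
linear span in $L^2$ of the products
\[
\zeta\,W(g_1)\cdots W(g_j),\qquad 0\le j\le k,\quad g_1,\dots,g_j\in H,
\]
where $\zeta$ is bounded and $\cF_V$-measurable. This space contains every multiple
Wiener--It\^o integral of order at most $k$. The orthogonal projection of $F$ onto
$\cP_k(V)$ is
\begin{equation}\label{eq:Fk}
F_k=\sum_{j=0}^k\frac1{j!}\,I_j\big(\E[P^{\otimes j}D^jF\mid\cF_V]\big),
\end{equation}
where $I_j$ is the multiple integral with respect to the noise in $V^\perp$. We call
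$F_k$ the Taylor approximation of degree $k$. It contains the trees with at most $k$
leaves.

Its order is easy to guess. A parabolic mesh of width $h$ has $N\approx h^{-3}$ cells
of volume $h^3$, and the unresolved part of $u$ has size $h^{1/2}$. The first omitted
term therefore contributes $h^3h^{(k+1)/2}$ per cell. These contributions are centered
and nearly independent, so their sum has size
\[
\sqrt N\,h^{(k+7)/2}\approx h^{(k+4)/2}\approx N^{-\rho_k}.
\]
The question is whether $N$ other polynomials of degree $k$, combined in some
nonlinear way, could recover this sum.

\section{Methods of bounded degree and their optimal order}\label{sec:main}

\subsection{Methods of bounded degree}

Fix $k\ge1$ and $a\ge\rho_k$. A \emph{method of degree $k$ and size $N$} consists of
\begin{itemize}
\item a subspace $V\subset H$ with $\dim V\le N$;
\item random variables $Q_1,\dots,Q_N\in\cP_k(V)$ with $\E Q_j^2\le1$, which are read
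as
\[
Q_j+N^{-a}\eta_j,\qquad j=1,\dots,N,
\]
where the $\eta_j$ are standard normal and independent of each other and of $W$;
\item a square integrable output $\widehat F$ that is measurable with respect to
$\cF_V$ and these readings.
\end{itemize}
The linear functionals are thus known exactly, and the polynomials may be chosen
after they have been seen. The normalization of $Q_j$ only fixes the scale of the
reading error. This error models finite precision, as is usual for noisy information
\cite{Pl}, and $a$ may be as large as one likes.

A sequence of methods $\widehat F_N$ of sizes $N$ is called \emph{smooth} if there is
$B\ge0$ such that $\sup_NN^{-B}\|\widehat F_N\|_m<\infty$ for every $m$. The exact
value $F$ has this property with $B=0$.

\subsection{The optimal order}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. Let $k\ge1$, $a\ge\rho_k$ and
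$\varepsilon>0$. There are $C$ and $N_0$ such that the following statements hold for
all $N\ge N_0$.
\begin{enumerate}
\item[\textup{(i)}] The expansion \eqref{eq:Fk} yields a smooth sequence of methods
of degree $k$ with
\[
\|F-\widehat F_N\|_0\le\|F-\widehat F_N\|_1\le CN^{-\rho_k}.
\]
\item[\textup{(ii)}] Every method of degree $k$ and size $N$ satisfies
$\|F-\widehat F\|_1\ge N^{-\rho_k-\varepsilon}$.
\item[\textup{(iii)}] If $k\le2$, then every such method satisfies
$\|F-\widehat F\|_0\ge N^{-\rho_k-\varepsilon}$.
\item[\textup{(iv)}] For every $k$, every such method satisfies
$\|F-\widehat F\|_0\ge N^{-\rho_k-1/2-\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every $k\ge1$ and $\varepsilon>0$, every smooth sequence of methods of degree $k$
satisfies $\|F-\widehat F_N\|_0\ge N^{-\rho_k-\varepsilon}$ for all large $N$.
\end{corollary}

\begin{remark}
The theorem counts functionals of the noise. The lower bounds hold regardless of
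computational effort. Part (i) shows that they cannot be improved in this model, but
it makes no claim about the cost of evaluating \eqref{eq:Fk}.
\end{remark}

\begin{remark}
We do not know whether (iii) holds for $k\ge3$. The gap between (i) and (iv) is the
gap between the contribution of one cell and that of all cells. Closing it amounts to
showing that a sum of $N$ terms cannot be estimated to within a small fraction of
$\sqrt N$. This is a problem of the same kind as the gap Hamming problem \cite{CR},
but with several parties.
\end{remark}

\section{Examples}\label{sec:ex}

Everything in this section applies, for instance, to $f(u)=\sin u$.

\subsection{Linear functionals}
For $k=1$ the optimal mean square order is $5/6$. This bounds the order, at a point,
of all schemes based on Gaussian functionals, including those of
\cite{Gy,JK09,Je,DGK,AGK}. This case could also be treated by Gaussian conditioning,
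and the new difficulty starts with the next one.

\subsection{Quadratic functionals}
For $k=2$ the expansion \eqref{eq:Fk} gains the double integral whose kernel comes
from
\[
D^2F=\int_\cD p_b(z_*,z)\,f''(u(z))\;p_b(z,\cdot)\otimes p_b(z,\cdot)\,dz ,
\]
and the optimal mean square order is exactly $1$. No choice of L\'evy areas, squared
stochastic convolutions or other quadratic forms gives more, however they are
processed. This is an analogue of the Clark--Cameron barrier one level higher.

\subsection{Taylor schemes of higher degree}
Consider a Galerkin scheme built from trees of \cite{JK10} with at most $k$ noise
nodes. Its input consists of finitely many iterated integrals of multiplicity at most
$k$, so it is a method of degree $k$ when these are read to polynomial precision. The
same holds for Runge--Kutta variants with the same input. By Theorem~\ref{thm:main},
mean square order $\rho$ requires
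\[
k\ge6\rho-7,
\]
whereas any degree $k\ge6\rho-4$ suffices in our model. For smooth methods the
condition $k\ge6\rho-4$ is also necessary. The growth of the degree in Taylor
expansions of high order therefore cannot be avoided.

\subsection{Affine reaction terms}
If $f$ is affine, then $F$ is a constant plus a single linear functional of the noise.
Assumption~\ref{A2} is thus necessary for each of the lower bounds.

\section{Proofs}\label{sec:proofs}

\subsection{Estimates for the trees}

For a function $U$ on $\cD$ with values in a Hilbert space, put
\[
|U|_\infty=\sup_z|U(z)|,\qquad
|U|_*=\sup_{|g|_H\le1}\Big|\int_\cD g(z)U(z)\,dz\Big| .
\]
For a bounded scalar function $\sigma$ we have
\begin{equation}\label{eq:rules}
|U|_*\le C|U|_\infty,\qquad |K_bU|_\infty\le C|U|_*,\qquad
|\sigma\,U\otimes U'|_*\le|\sigma|_\infty|U|_*|U'|_\infty .
\end{equation}
The second inequality follows from \eqref{eq:FK}. For the third, expand $U'$ in an
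orthonormal basis and sum the squares.

\begin{lemma}\label{lem:trees}
Let $h\in(0,1]$, and let $P$ be an orthogonal projection in $H$ with
\begin{equation}\label{eq:P}
|P\bp|_\infty\le Ch^{1/2},\qquad |P\bp|_*\le Ch^2 .
\end{equation}
Put $U_{m,l}=(P^{\otimes m}\otimes I^{\otimes l})D^{m+l}u$ for $m+l\ge1$. Then
$|U_{1,0}-P\bp|_\infty\le Ch^2$ and, with deterministic constants depending on $m$
and $l$,
\[
|U_{m,l}|_\infty\le Ch^{m/2},\qquad
|U_{m,l}|_*\le Ch^{(m+3)/2}\quad\text{if }m\ge1 .
\]
If $m\ge1$ and $m+l\ge2$, then $|U_{m,l}|_\infty\le Ch^{(m+3)/2}$.
\end{lemma}

\begin{proof}
The case $m+l=1$ follows from the first formula in \eqref{eq:trees} and from
\eqref{eq:rules}. For $m+l\ge2$ we use the second formula and induction on $m+l$. If
$m=0$, all factors are bounded. If $m\ge1$, each product has a factor with at least
one projected position. Estimate that factor in $|\cdot|_*$ and the others in
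$|\cdot|_\infty$. By \eqref{eq:rules} this gives
$|U_{m,l}|_\infty\le Ch^{(m+3)/2}$, which implies the other two bounds.
\end{proof}

In particular, all derivatives of $F$ are bounded, and $\|F\|_m<\infty$ for every
$m$.

\subsection{Proof of Theorem \ref{thm:main}(i)}

Let $L=\lfloor(N/3)^{1/3}\rfloor$, $h=1/L$ and $\tau=Th^2$. Let $V$ consist of the
functions that are trigonometric polynomials of degree at most $L$ in space and
constant in time on each interval $[j\tau,(j+1)\tau)$. Then $\dim V\le N$. We verify
\eqref{eq:P} for the projection $P$ onto $V^\perp$, one Fourier mode at a time. Write
$\lambda_l=4\pi^2l^2$.

The time dependence of $\bp(t,x)$ in mode $l$ is $e^{-\lambda_l(t-s)}1_{s<t}$. For
$|l|>L$ its squared $L^2$-norm is at most $Cl^{-2}$. For $|l|\le L$ it has total
variation at most $2$, so its squared distance from the step functions is at most
$4\tau$. Summing gives $|P\bp(z)|^2\le C(L^{-1}+L\tau)\le Ch$.

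Next, $|P\bp|_*=\|PK^*\|$. In mode $l$, the function $y=K^*g$ solves
$-y'+\lambda_ly=g$ with $y(T)=0$. Hence $\lambda_l|y|_{L^2}\le|g|_{L^2}$ and
$|y'|_{L^2}\le2|g|_{L^2}$. The first bound applies for $|l|>L$. For $|l|\le L$ we use
the second bound and the Poincar\'e inequality on each time step. Together they give
$\|PK^*\|\le Ch^2$.

Let $F_{ij}$ be the component of $F$ of chaos order $i$ in the noise in $V^\perp$ and
of order $j$ in the noise in $V$. Put $m=k+1$ and $(i)_m=i(i-1)\cdots(i-m+1)$. Then
\[
\E|U_{m,0}(z_*)|^2=\sum_{i,j}(i)_m\|F_{ij}\|_0^2,\qquad
\E|U_{m,1}(z_*)|^2=\sum_{i,j}(i)_m(i+j-m)\|F_{ij}\|_0^2 .
\]
Lemma~\ref{lem:trees} therefore yields
\[
\|F-F_k\|_1^2=\sum_{i\ge m,\,j\ge0}(1+i+j)\|F_{ij}\|_0^2\le Ch^{k+4}.
\]
Take $Q_1=F_k/\|F\|_0$, $Q_j=0$ for $j>1$, and
$\widehat F_N=F_k+\|F\|_0N^{-a}\eta_1$. Since $a\ge\rho_k$, the error bound follows.
The sequence is smooth because $F_k$ is a partial sum of the $F_{ij}$, so that no
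Sobolev norm of $F_k$ exceeds that of $F$. \qed

\subsection{The first omitted term}\label{sec:cells}

Fix $z_1\in(0,T)\times\T$. By \eqref{eq:FK}, the derivative of $u(z_1)$ in the
direction of the constant function $1\in H$ is bounded below by a positive constant.
The law of $u(z_1)$ therefore has full support. Since $f^{(k+1)}\not\equiv0$ and $u$
is continuous, there are a closed rectangle $\cD_0\subset(0,T)\times\T$ with nonempty
interior and $c>0$ such that the event
\[
\Omega_0=\{|f^{(k+1)}(u(z))|\ge c\text{ for all }z\in\cD_0\}
\]
has positive probability.

Fix $\varphi\in C_c^\infty((0,1)^2)$ with $\varphi\ge0$ and
$|(\partial_t-\partial_x^2)\varphi|_{L^2}=1$. For small $h$, choose $n$ disjoint cells
$(t_i,t_i+h^2)\times(x_i,x_i+h)$ in $\cD_0$, where $ch^{-3}\le n\le Ch^{-3}$. Put
\[
\varphi_i(t,x)=h^{1/2}\varphi\Big(\frac{t-t_i}{h^2},\frac{x-x_i}{h}\Big),\qquad
\psi_i=(\partial_t-\partial_x^2)\varphi_i,\qquad X_i=W(\psi_i).
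\]
The $\psi_i$ are orthonormal and $K\psi_i=\varphi_i$. From now on $P$ denotes the
projection onto their span, which we identify with $\R^n$. Then
$P\bp=\sum_i\varphi_i\psi_i$. The $\varphi_i$ have disjoint supports, and
$|\varphi_i|_\infty\le Ch^{1/2}$ and $|\varphi_i|_H\le Ch^2$. Hence \eqref{eq:P}
holds.

Let $\cB$ be generated by the $W(g)$ with $Pg=0$, and write $\E'=\E[\,\cdot\mid\cB]$.
The vector $X$ is standard Gaussian and independent of $\cB$. We measure errors in
the unit
\[
\kappa=h^{(k+7)/2}.
\]
Given $\cB$, expand $F/\kappa$ in Hermite polynomials of $X$ and group the terms as
\begin{equation}\label{eq:dec}
\frac F\kappa=q_0(X)+G(X)+\sum_{i=1}^nr_i(X_i)+r(X),\qquad
G(X)=\sum_{i=1}^n\frac{c_i}{(k+1)!}H_{k+1}(X_i).
\end{equation}
Here $H_{k+1}$ is the monic Hermite polynomial and $q_0$ contains the terms of degree
at most $k$. The function $r_i$ contains the terms of degree at least $k+2$ in $X_i$
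alone, and $r$ contains the terms of degree at least $k+1$ that involve two or more
variables. Put $R=r+\sum_ir_i$.

\begin{lemma}\label{lem:dec}
For small $h$, almost surely,
\[
\sum_ic_i^2\le Cn,\qquad \E'r^2\le C,\qquad \sum_i\E'r_i^2\le Chn,\qquad
\E'\big(R^2+|\nabla R|^2\big)\le Chn .
\]
Moreover, there is $c_0>0$ such that, with probability at least $c_0$, we have
$|c_i|\ge c_0$ for at least $n/2$ indices $i$.
\end{lemma}

\begin{proof}
Let $\nabla$ denote differentiation in $X$. By Lemma~\ref{lem:trees},
\begin{equation}\label{eq:grad}
|\nabla^{k+1}F|^2\le C\kappa^2n,\qquad |\nabla^{k+2}F|^2\le C\kappa^2hn .
\end{equation}
Since $\kappa c_i=\E'\partial_i^{k+1}F$, the first bound controls $\sum c_i^2$. The
second shows that the terms of degree at least $k+2$ in \eqref{eq:dec}, and their
gradient, have conditional second moment at most $Chn$.

In \eqref{eq:trees} for $U_{k+1,0}$, write each factor $U_{1,0}$ as
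$P\bp+(U_{1,0}-P\bp)$. One of the resulting terms is
\[
K_b\big[f^{(k+1)}(u)(P\bp)^{\otimes(k+1)}\big](z_*)
=\sum_id_i\,\psi_i^{\otimes(k+1)},\qquad
d_i=\int_\cD p_b(z_*,\cdot)f^{(k+1)}(u)\varphi_i^{k+1}.
\]
Every other term has a factor $U_{1,0}-P\bp$ or a factor $U_{m,0}$ with $m\ge2$. By
Lemma~\ref{lem:trees}, that factor gains $h^{3/2}$ already in $|\cdot|_\infty$. A
second factor, estimated in $|\cdot|_*$, gains another $h^{3/2}$. Hence
\begin{equation}\label{eq:diag}
\Big|\nabla^{k+1}F-\sum_id_i\psi_i^{\otimes(k+1)}\Big|\le Ch^{(k+1)/2+3}=C\kappa .
\end{equation}
Each Hermite term of $r$ survives some derivative of order $k+1$ that involves at
least two variables. So $\kappa^2\E'r^2$ is at most the conditional second moment of
the off-diagonal part of $\nabla^{k+1}F$, and \eqref{eq:diag} gives $\E'r^2\le C$.
The part of $r$ of degree $k+1$ then has a gradient of bounded second moment. As
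$hn\ge1$, the first four bounds follow.

On $\Omega_0$ the function $f^{(k+1)}(u)$ has constant sign on $\cD_0$, and
$p_b(z_*,\cdot)\ge c$ there. Thus $|d_i|\ge c\kappa$ for all $i$ on $\Omega_0$. The
Gaussian Poincar\'e inequality, \eqref{eq:grad} and \eqref{eq:diag} give
$\E\sum_i(c_i-d_i/\kappa)^2\le Chn$. The last assertion now follows from Markov's
inequality.
\end{proof}

\subsection{A tangent vector field}\label{sec:tangent}

This subsection and the next two concern a finite-dimensional problem. Fix
$\delta\in(0,1)$ and $\alpha\ge1$, and let $n$ be large. The vector $X$ is standard
Gaussian in $\R^n$, and $G$ is as in \eqref{eq:dec}, with deterministic coefficients
such that
\begin{equation}\label{eq:c}
\sum_ic_i^2\le Cn,\qquad \#\{i\colon|c_i|\ge c_0\}\ge n/2 .
\end{equation}
An \emph{observation} is a pair $(P_SX,Y)$ with $Y=q(X)+\eta$. Here
$M\le n^{1-\delta}$, the subspace $S\subset\R^n$ has dimension at most $M$, $P_S$ is
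the orthogonal projection onto $S$, and $\eta$ is an independent standard Gaussian
vector in $\R^M$. The measurable map $q\colon\R^n\to\R^M$ satisfies
$\E|q(X)|^2\le n^\alpha$, and $\xi\mapsto q(s+\xi)$ is a polynomial of degree at most
$k$ on $E=S^\perp$ for each $s\in S$. An \emph{estimator} is a square integrable
function of the observation.

We need the box inequality. Let $y_1,\dots,y_l$ be independent, let $y_j^0,y_j^1$ be
independent copies of $y_j$, and write
$y^\omega=(y_1^{\omega_1},\dots,y_l^{\omega_l})$. For bounded $\Phi$, applying the
Cauchy--Schwarz inequality $l$ times gives
\begin{equation}\label{eq:box}
|\E\Phi(y)|^{2^l}\le\E\prod_{\omega\in\{0,1\}^l}\mathcal C^{|\omega|}\Phi(y^\omega),
\end{equation}
where $\mathcal C$ is complex conjugation. For a function $g$ of
$(y_1+\dots+y_l)/\sqrt l$, put $\Delta g=\sum_\omega(-1)^{|\omega|}g(y^\omega)$. The
operator $\Delta$ annihilates polynomials of degree less than $l$. In one variable it
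sends $x^l/l!$ to $l^{-l/2}\prod_j(y_j^0-y_j^1)$.

\begin{lemma}\label{lem:dist}
Let $E\subset\R^n$ be a subspace with $\codim E\le n^{1-\delta}$, let
$M\le n^{1-\delta}$ and $s\in E^\perp$, and let $\xi$ be standard Gaussian on $E$. Put
$w(\xi)=P_E\nabla G(s+\xi)$. Let $J(\xi)\colon E\to\R^M$ be a matrix of polynomials of
degree at most $k-1$ with $\E\|J\|_\HS^2\le n^\alpha$. Then
\[
\E\min_{\lambda\in\R^M}\big(|w-J^\top\lambda|^2+|\lambda|^2\big)\ge cn .
\]
\end{lemma}

\begin{proof}
We use the bound $\PP(\chi_m^2\le tm)\le(et)^{m/2}$ for $0<t<1$. Let $\zeta$ be
standard Gaussian on $E$ and let $\nu>0$. We claim that there is $t>0$ such that, for
every index set $I$ with $|I|\ge\nu n$, we have $|\zeta_i|\ge t$ for at least half of
the $i\in I$, except with probability $e^{-n}$. Indeed, otherwise there is
$I'\subset I$ with $|I'|\ge\nu n/2$ on which $|\zeta_i|<t$. The space $E\cap\R^{I'}$
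has dimension at least $\nu n/4$, and the projection of $\zeta$ onto it has squared
length at most $t^2n$. A union bound over the at most $2^n$ sets $I'$ proves the
claim.

Let $\zeta_1,\dots,\zeta_k$ be independent copies of $\zeta$, and let $\Lambda$ be the
diagonal matrix with entries $c_i\zeta_{1,i}\cdots\zeta_{k-1,i}$. Apply the claim
$k-1$ times, starting from \eqref{eq:c}. Except with probability $(k-1)e^{-n}$, at
least $2^{-k}n$ entries of $\Lambda$ have modulus at least some constant $t_1>0$. The
matrix $P_E\Lambda P_E-\Lambda$ has rank at most $2\codim E$, so $P_E\Lambda P_E$ then
has at least $2^{-k-1}n$ singular values that are at least $t_1$. Hence, for a
constant $t_2>0$,
\[
\PP\big(|P_E\Lambda\zeta_k|\le t_2\sqrt n\big)\le ke^{-n}.
\]

Now fix $\lambda$ and write $\xi=(y_1+\dots+y_k)/\sqrt k$ with independent standard
Gaussian $y_j$ on $E$. Since $J^\top\lambda$ has degree less than $k$, the vector
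$\Delta(w-J^\top\lambda)$ has the law of $(2/k)^{k/2}P_E\Lambda\zeta_k$. Put
$\gamma=(2k)^{-k/2}t_2$. Applying \eqref{eq:box} to an indicator function gives
\begin{equation}\label{eq:small}
\PP\big(|w-J^\top\lambda|\le\gamma\sqrt n\big)\le(ke^{-n})^{2^{-k}}.
\end{equation}

With probability at least $3/4$ we have $\|J\|\le2n^{\alpha/2}$. If this holds and the
minimum is below $\gamma^2n/4$, then the event in \eqref{eq:small} occurs for a point
of a fixed net in the ball $|\lambda|\le\gamma\sqrt n/2$. The net has at most
$(1+4n^{\alpha/2})^M=e^{o(n)}$ points. So the minimum is at least $\gamma^2n/4$ with
probability at least $1/2$.
\end{proof}

Condition on $P_SX=s$ and put $\xi=P_EX$. Let $J(\xi)$ be the derivative of
$q(s+\xi)$ along $E$, and let $w$ be as in Lemma~\ref{lem:dist}. Define a vector field
on $E\times\R^M$ by
\begin{equation}\label{eq:v}
v=(w-J^\top\lambda,\,-\lambda),\qquad \lambda=\Gamma^{-1}Jw,\qquad
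\Gamma=I+JJ^\top .
\end{equation}
It is the orthogonal projection of $(w,0)$ onto the kernel of $(J,I)$, which is the
derivative of $Y$ in $(\xi,\eta)$. Thus $v$ is tangent to the level sets of $Y$, and
\[
\langle v,(w,0)\rangle=|v|^2
=\min_\lambda\big(|w-J^\top\lambda|^2+|\lambda|^2\big).
\]
Since $\Gamma\ge I$, the field is smooth and its derivatives grow at most
polynomially. Let $\mathrm{Div}\,v=\langle(\xi,\eta),v\rangle-\operatorname{div}v$ be
its Gaussian divergence. Integration by parts gives $\E[\chi(Y)\,\mathrm{Div}\,v]=0$
for all test functions $\chi$, so $\E[\mathrm{Div}\,v\mid Y]=0$. Consequently every
estimator $\widehat G$ satisfies, conditionally on $P_SX=s$,
\begin{equation}\label{eq:key}
\E\big[(G-\widehat G)\,\mathrm{Div}\,v\big]=\E|v|^2 .
\end{equation}

\begin{lemma}\label{lem:sob}
Let $\widehat G$ be an estimator that has a square integrable weak gradient in
$(\xi,\eta)$. Then $\E|\nabla_{\xi,\eta}(G-\widehat G)|^2\ge cn$.
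\end{lemma}

\begin{proof}
With probability at least $1/2$, the conditional second moment of $q(X)$ given $P_SX$
is at most $2n^\alpha$. For such values of $P_SX$ we have
$\E\|J\|_\HS^2\le2kn^\alpha$, and Lemma~\ref{lem:dist} gives $\E|v|^2\ge cn$. The left
side of \eqref{eq:key} equals $\E\langle\nabla_{\xi,\eta}(G-\widehat G),v\rangle$, so
the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Quadratic observations}

To use \eqref{eq:key} in mean square we must bound $\mathrm{Div}\,v$, which can be
large where $J$ is nearly singular. We rely on two standard inequalities. First, let
$Z$ be a matrix with at most $n^2$ rows and columns whose entries are linear in a
standard Gaussian vector. By \cite[Theorem~4.1.1]{Tr}, for every $m\ge1$,
\begin{equation}\label{eq:nck}
\big(\E\|Z\|^m\big)^{1/m}\le C_m\sqrt{\log n}\,
\max\big(\|\E ZZ^\top\|,\|\E Z^\top Z\|\big)^{1/2}.
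\end{equation}
Second, let $\Phi$ be a matrix-valued polynomial and $\xi'$ an independent copy of
$\xi$. The Maurey--Pisier inequality \cite[Theorem~2.2]{Pi} states that
\begin{equation}\label{eq:mp}
\E\|\Phi(\xi)-\E\Phi(\xi)\|^m\le(\pi/2)^m\,\E\|\partial_{\xi'}\Phi(\xi)\|^m .
\end{equation}

\begin{lemma}\label{lem:quad}
If $k\le2$, then every estimator satisfies $\E(G-\widehat G)^2\ge cn$.
\end{lemma}

\begin{proof}
\emph{Step 1. Revealing influential directions.} Put $\beta=n^{-\delta/4}$. We enlarge
$S$ one direction at a time. At stage $j$, let $E_j$ be the orthogonal complement of
the current space, let $\E_j$ be the expectation given the coordinates of $X$ revealed
so far, and let $J_j$ be the derivative of $q$ along $E_j$. Put
\[
\Sigma_j=I+\E_j[J_jJ_j^\top],\qquad \Theta_j=\E_j[J_j^\top\Sigma_j^{-1}J_j].
\]
If $\|\Theta_j\|\le\beta$, we stop. Otherwise we choose measurably a unit vector
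$e\in E_j$ with $\langle e,\Theta_je\rangle>\beta$ and reveal $\langle e,X\rangle$. At
each stage the unrevealed part of $X$ is conditionally standard Gaussian on $E_j$.
Moreover,
\[
\E_j\Sigma_{j+1}=\Sigma_j-\E_j[(J_je)(J_je)^\top].
\]
By concavity of $\log\det$,
\[
\E_j\log\det\Sigma_{j+1}\le\log\det\Sigma_j-\langle e,\Theta_je\rangle
\le\log\det\Sigma_j-\beta .
\]
We have $\log\det\Sigma_j\ge0$ and $\E\log\det\Sigma_0\le CM\log n$. The expected
number of steps is therefore at most $Cn^{1-3\delta/4}\log n$. Also, $\tr\Sigma_j$ is
a supermartingale, and $\E|\nabla G|^2+\E\|\nabla^2G\|_\HS^2\le Cn$ by \eqref{eq:c}.

Drop the index at the final stage. By Markov's inequality, with probability at least
$1/2$ the revealed coordinates are such that
\begin{equation}\label{eq:good}
\codim E\le n^{1-\delta/2},\qquad \tr\Sigma\le n^{\alpha+2},\qquad
\E|w|^2+\E\|\nabla w\|_\HS^2\le Cn,
\end{equation}
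where expectations are now conditional on these coordinates. We fix such coordinates
and define $v$ by \eqref{eq:v} for the enlarged space $S$. Identity \eqref{eq:key}
remains valid, and Lemma~\ref{lem:dist} gives $\E|v|^2\ge cn$. It remains to show that
$\E(\mathrm{Div}\,v)^2\le Cn$.

\emph{Step 2. The normalized matrix $\Gamma$ is close to the identity.} Write
$\Sigma^{-1/2}J=B+Z(\xi)$, where $B$ is constant and the rows of $Z(\xi)$ are
$A_1\xi,\dots,A_M\xi$ with symmetric operators $A_j$ on $E$. Put
$A_\mu=\sum_j\mu_jA_j$ and $\widehat\Gamma=\Sigma^{-1/2}\Gamma\Sigma^{-1/2}$. The
relations $\E\widehat\Gamma=I$ and $\|\Theta\|\le\beta$ imply
\begin{equation}\label{eq:spread}
\|A_\mu\|_\HS\le|\mu|,\qquad B^\top B+\sum_jA_j^2\le\beta I .
\end{equation}
We write $\|\cdot\|_{(m)}$ for the $L^m$-norm of the operator norm. By \eqref{eq:nck}
and \eqref{eq:spread}, $\|Z\|_{(m)}\le C_m\sqrt{\log n}$.

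Next consider the operator $Z_1(\xi)\colon\R^M\to E^M$ given by
$Z_1\mu=(A_\mu A_j\xi)_j$. For $\mu\in\R^M$ and $y\in E^M$, \eqref{eq:spread} gives
\begin{align*}
\E|Z_1\mu|^2&=\sum_j\|A_\mu A_j\|_\HS^2\le\beta|\mu|^2,\\
\E|Z_1^\top y|^2&=\sum_l\Big|\sum_jA_jA_ly_j\Big|^2
\le\beta\sum_{l,j}|A_ly_j|^2\le\beta^2|y|^2 .
\end{align*}
Hence $\|Z_1\|_{(m)}\le C_m\sqrt{\beta\log n}$.

Finally let $Z_2=Z(\xi)Z(\xi')^\top$. Taking expectations over $\xi'$ only,
\[
\E_{\xi'}|Z_2\mu|^2=|Z_1(\xi)\mu|^2,\qquad
\E_{\xi'}|Z_2^\top\mu|^2=\sum_l|A_lA_\mu\xi|^2\le\beta\|Z(\xi)\|^2|\mu|^2 .
\]
Applying \eqref{eq:nck} conditionally on $\xi$ gives
$\|Z_2\|_{(m)}\le C_m\sqrt\beta\log n$. The derivative of $ZZ^\top$ in the direction
$\xi'$ is $Z_2+Z_2^\top$, and
\[
\widehat\Gamma-I=BZ^\top+ZB^\top+ZZ^\top-\E ZZ^\top .
\]
Using \eqref{eq:mp} and $\|B\|\le\sqrt\beta$, we obtain
$\|\widehat\Gamma-I\|_{(m)}\le C_m\sqrt\beta\log n$ for every $m$. So the event
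$\|\widehat\Gamma^{-1}\|>2$ has probability smaller than any power of $n$. On that
event we still have $\|\widehat\Gamma^{-1}\|\le\|\Sigma\|\le n^{\alpha+2}$, because
$\Gamma\ge I$. Since $w$ is a polynomial of degree at most two,
$\E|w|^4\le C(\E|w|^2)^2$. With \eqref{eq:good} we conclude that
\begin{equation}\label{eq:inv}
\E\big[\|\widehat\Gamma^{-1}\|\,|w|^2\big]\le Cn .
\end{equation}

\emph{Step 3. The divergence.} Put $\widehat J=\Sigma^{-1/2}(J,I)$ and
$\Pi=\widehat J^\top\widehat\Gamma^{-1}\widehat J$, so that $v=(I-\Pi)(w,0)$. The
field does not depend on $\eta$. For $e\in E$, the rows of $\partial_e\widehat J$ are
$(A_je,0)$, and
\[
\partial_ev=(I-\Pi)(\partial_ew,0)-(I-\Pi)(A_\mu e,0)
-\widehat J^\top\widehat\Gamma^{-1}\big(\langle A_je,v_E\rangle\big)_j ,
\]
where $\mu=\widehat\Gamma^{-1}\widehat J(w,0)$ and $v_E$ is the component of $v$ in
$E$. We have
$\|\widehat J^\top\widehat\Gamma^{-1}\|^2=\|\widehat\Gamma^{-1}\|$, and hence
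$|\mu|^2\le\|\widehat\Gamma^{-1}\||w|^2$. Sum the squares over an orthonormal basis of
$E$ and use \eqref{eq:spread}. This gives
\begin{align*}
\|\nabla v\|_\HS^2
&\le3\|\nabla w\|_\HS^2+3\|A_\mu\|_\HS^2+3\|\widehat\Gamma^{-1}\|\sum_j|A_jv_E|^2\\
&\le3\|\nabla w\|_\HS^2+6\|\widehat\Gamma^{-1}\|\,|w|^2 .
\end{align*}
Now $\E(\mathrm{Div}\,v)^2\le\E|v|^2+\E\|\nabla v\|_\HS^2$ by
\cite[Proposition~1.3.1]{Nu}, and the right side is at most $Cn$ by \eqref{eq:good}
and \eqref{eq:inv}. The lemma follows from \eqref{eq:key} and the Cauchy--Schwarz
inequality.
\end{proof}

\subsection{Observations of arbitrary degree}

\begin{lemma}\label{lem:osc}
Let $\Phi(X)=q_0(X)+G(X)+\sum_ir_i(X_i)+r(X)$, where $q_0$ is a polynomial of degree
at most $k$. Suppose that $\E r^2\le C$, $\sum_i\E r_i^2\le Cn^{2/3}$ and
$\E|\nabla\Phi|^2\le n^\alpha$. Then every estimator $\widehat\Phi$ satisfies
$\E(\Phi-\widehat\Phi)^2\ge cn^{\delta/2}$.
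\end{lemma}

\begin{proof}
Put $\theta=n^{-\delta/4}$ and $g_i=c_iH_{k+1}/(k+1)!+r_i$. We first show that
\begin{equation}\label{eq:osc}
\Big|\E\exp\Big(\mathrm i\theta\sum_ig_i(X_i)+\mathrm i\,\tilde q(X)\Big)\Big|
\le e^{-c\theta^2n}
\end{equation}
for every real polynomial $\tilde q$ of degree at most $k$. Apply \eqref{eq:box} with
$l=k+1$. The polynomial disappears, and the right side of \eqref{eq:box} becomes
$\prod_i\E e^{\mathrm i\theta\Delta g_i}$. Each factor lies in $[0,1]$, by
\eqref{eq:box} in one variable. For at least $n/4$ indices we have
$c_0\le|c_i|\le C$ and $\E r_i^2\le Cn^{-1/3}$. For these, $\Delta g_i$ is a constant
multiple of $c_i$ times a product of $k+1$ independent standard normal variables, plus
a term that tends to zero in $L^2$ uniformly in $i$. So $c\le|\Delta g_i|\le C$ with
probability at least $1/2$, and the corresponding factor is at most $1-c\theta^2$.
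This proves \eqref{eq:osc}.

Next we turn the exact linear observations into noisy ones. Let $\tau=n^{-\alpha/2}$,
let $\zeta$ be an independent standard Gaussian vector in $S$, and put
\[
X'=P_EX+\sqrt{1-\tau^2}\,P_SX+\tau\zeta,\qquad
\zeta'=\tau P_SX-\sqrt{1-\tau^2}\,\zeta .
\]
Then $X'$ and $\zeta'$ are independent standard Gaussian vectors, $P_EX'=P_EX$, and
$P_SX=\sqrt{1-\tau^2}P_SX'+\tau\zeta'$. The Hermite expansion shows that
\[
\E(\Phi(X)-\Phi(X'))^2\le2\tau^2\E|\nabla\Phi|^2\le2 .
\]
The vector $\mathbf Y=(P_SX/\tau,Y)$ has dimension $d\le2M$ and determines
$\widehat\Phi$. Given $X'$, its density at $y=(y_1,y_2)$ is
\[
(2\pi)^{-d/2}e^{-|y-q_y(X')|^2/2}
=(2\pi)^{-d}\int_{\R^d}e^{\mathrm i\langle\lambda,q_y(X')-y\rangle}
e^{-|\lambda|^2/2}\,d\lambda ,
\]
where $q_y(X')=\big(\sqrt{1-\tau^2}P_SX'/\tau,\;q(\tau y_1+P_EX')\big)$. For fixed $y$
this is a polynomial of degree at most $k$ in $X'$. We apply \eqref{eq:osc} for each
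$\lambda$ and each $y$ with $|y|\le n^{\alpha+2}$, and integrate. The result is
\[
\big|\E e^{\mathrm i\theta(\Phi(X')-r(X')-\widehat\Phi)}\big|
\le\PP\big(|\mathbf Y|>n^{\alpha+2}\big)+(2n^{\alpha+2})^de^{-c\theta^2n}.
\]
The first term tends to zero by Markov's inequality. So does the second, since
$d\le2n^{1-\delta}$ and $\theta^2n=n^{1-\delta/2}$. From
$|e^{\mathrm it}-1|\le|t|$ we get
$\E|\Phi(X')-r(X')-\widehat\Phi|\ge1/(2\theta)$ for large $n$. Removing $r$ and
replacing $X'$ by $X$ changes this by a bounded amount, which proves the lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}(ii)--(iv) and Corollary \ref{cor}}

Let a method of degree $k$ and size $N$ be given, and let $\varepsilon_1>0$. Carry out
the construction of Section~\ref{sec:cells} with $h=N^{-(1+\varepsilon_1)/3}$. Then
$n$ is comparable to $N^{1+\varepsilon_1}$, and $M=N+1\le n^{1-\delta}$ for
$\delta=\varepsilon_1/(2+2\varepsilon_1)$ and large $N$. Moreover,
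\begin{equation}\label{eq:scales}
\kappa\sqrt n\ge cN^{-(1+\varepsilon_1)\rho_k},\qquad
\kappa=N^{-(1+\varepsilon_1)(\rho_k+1/2)} .
\end{equation}

We condition on $\cB$. The linear functionals of the method are then functions of
$P_SX$, where $S=PV\subset\R^n$. Given also $P_SX$, each $Q_j$ is a polynomial of
degree at most $k$ in $P_EX$. This is clear for the products that span $\cP_k(V)$, and
it is preserved under limits in $L^2$. Let $\eta_0$ be one more independent standard
normal variable, and put
\[
Y_0=q_0(X)+\eta_0,\qquad Y_j=N^aQ_j+\eta_j,\quad j=1,\dots,N .
\]
The vector $(q_0,N^aQ_1,\dots,N^aQ_N)$ has second moment at most
$\kappa^{-2}\E F^2+N^{2a+1}$. By Markov's inequality there is $\alpha$, independent of
the method, such that its conditional second moment given $\cB$ is at most $n^\alpha$
outside an event of probability $1/n$. Together with Lemma~\ref{lem:dec}, this gives
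an event $\Omega_1\in\cB$ of probability at least $c_0/2$ on which \eqref{eq:c} holds
and $(P_SX,Y)$ is an observation in the sense of Section~\ref{sec:tangent}.

On $\Omega_1$, the variable $\widehat G=\widehat F/\kappa-Y_0$ is an estimator, and
\eqref{eq:dec} gives
\[
(F-\widehat F)/\kappa=(G-\widehat G)+R-\eta_0 .
\]
By Lemma~\ref{lem:dec}, the conditional second moments of $R-\eta_0$ and of its
gradient are at most $Chn=o(n)$.

For (ii) we may assume that $\|\widehat F\|_1<\infty$. Lemma~\ref{lem:sob} then shows
that $\E'|D(F-\widehat F)|^2\ge c\kappa^2n$ on $\Omega_1$. If $k\le2$,
Lemma~\ref{lem:quad} shows that $\E'(F-\widehat F)^2\ge c\kappa^2n$ on $\Omega_1$.

For (iv) we apply Lemma~\ref{lem:osc} to $\Phi=F/\kappa$ and
$\widehat\Phi=\widehat F/\kappa$. Its hypotheses follow from Lemma~\ref{lem:dec},
since $hn\le Cn^{2/3}$, and from $|\nabla F|\le C$, after increasing $\alpha$ if
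necessary. We obtain $\E'(F-\widehat F)^2\ge c\kappa^2$ on $\Omega_1$.

Taking expectations, using \eqref{eq:scales} and choosing $\varepsilon_1$ small in
terms of $\varepsilon$ proves (ii), (iii) and (iv).

Finally, H\"older's inequality for the chaos expansion gives
$\|Z\|_1\le\|Z\|_0^{1-1/m}\|Z\|_m^{1/m}$. For a smooth sequence we have
$\|F-\widehat F_N\|_m\le C_mN^B$. Part (ii), applied with $\varepsilon/2$, therefore
yields
\[
\|F-\widehat F_N\|_0\ge
N^{-(\rho_k+\varepsilon/2)m/(m-1)}\,(C_mN^B)^{-1/(m-1)} .
\]
Choosing $m$ large proves Corollary~\ref{cor}. \qed

\end{document}
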